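\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\sN}{\mathsf N}

\title{All wormhole states of the double-scaled SYK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berkooz, Brukner, Ross and Watanabe found a one-parameter family of ``single shot'' density matrices on two copies of the SYK model that describe wormholes. We prove a converse in the double scaling limit. For almost every realization of the Hamiltonian, every state of the two copies has the same simple correlators at large $N$ as a mixture of single shots dressed by functions of the two Hamiltonians. The state need not have any symmetry, and it may depend on the Hamiltonian in any way. It follows that a state contains a wormhole exactly when no separable state reproduces its simple correlators. For any number of copies we show that boundaries connect only in pairs. The main step is to establish the chord rules in operator norm on the full microscopic Hilbert space.
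\end{abstract}

\section{Introduction}

The eternal black hole is dual to the thermofield double (TFD), an entangled state of two decoupled systems \cite{Mal}. This is the basic example behind the proposal that entanglement builds spatial connections \cite{MS}. Generic entangled states, however, have almost no correlation between simple operators on the two sides \cite{MP,BBRS}. One would therefore like to know exactly which states describe a wormhole.

Berkooz, Brukner, Ross and Watanabe \cite{BBRW} studied this question in the SYK model. They constructed $O(N)$ invariant density matrices $G(A)$ on the doubled Hilbert space, solved them with chord diagrams \cite{BNS,BINT}, and matched the result to the shock wave geometry of \cite{SS}. They conjectured that more general wormholes are networks of such shots. They left open which other density matrices are geometric, and what happens with more than two boundaries.

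The chord side of the problem is by now well understood. Lin \cite{Lin} constructed the two-sided chord Hilbert space. Lin and Stanford \cite{LS} found the algebra acting on it and its lowest weight representations, and decomposed two-particle states into one-particle representations (see also \cite{BM,HVX}). Multiple shocks and the density matrices of \cite{BBRW} were treated in this language in \cite{AX}, and the limit of Kourkoulou--Maldacena states was found in \cite{RX}. These works concern states prepared by a specified recipe, for which the average over couplings can be done by Wick contraction. The microscopic Hilbert space also contains states that are tuned to a given realization of the couplings. Averaged moments do not exclude that some of these have correlators outside the chord description.

The closest results that do constrain every state concern one observable, the energy. Basu, Kothari and Midha \cite{BKM} located the spectral edge for interaction order $1\ll p\ll\sqrt N$, and He \cite{He} extended this to a range that includes double scaling. We build on the methods of both papers.

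Our aim is to determine the simple correlators of all states, on any number of copies. Section \ref{sec:sum} summarizes the results and section \ref{sec:model} sets up the model. The classification is stated and proved in section \ref{sec:micro}, and its consequences are worked out in section \ref{sec:cor}. The main technical estimate is proved in appendix \ref{app:q}.

\section{Summary of main points -- from one family of density matrices to all of them}\label{sec:sum}

\subsection{One shot is enough}

A single shot $G_\Delta$ describes a wormhole containing one particle of dimension $\Delta$. At $\Delta=0$ it is the infinite temperature TFD. At $\Delta=\infty$ it is the maximally mixed state, in which the two sides are disconnected. A \emph{dressed single shot} is a normalized density matrix
\begin{equation}\label{dressed}
\rho\;\propto\; f(H_L,H_R)\,G_\Delta\,f(H_L,H_R)^\dagger ,\qquad 0\le\Delta\le\infty ,
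\end{equation}
with $f$ a polynomial. The thermal and time evolved states of \cite{BBRW} are limits of these.

We show that mixtures of the states \eqref{dressed} reproduce the simple correlators of every state. In particular, networks of shots give no new simple correlators. Neither do states that break $O(N)$, or states prepared by arbitrarily long computations involving the Hamiltonian.

\subsection{A necessary and sufficient criterion}

At large $N$ each state splits into a connected part, of weight $w$, and a disconnected part. If $w>0$, the two-sided two-point function of every probe is strictly positive at all finite times. If $w=0$, all of these vanish, and a separable state reproduces all the simple correlators. A wormhole is therefore equivalent to entanglement that simple observables can certify. This complements the operator conversion criterion of \cite{BBRW}, the entanglement witnesses of \cite{Bao} and the algebraic proposal of \cite{EL}.

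\subsection{More boundaries}

Every state of $k$ copies is a mixture of configurations in which disjoint pairs of boundaries are joined by ordinary wormholes. No component connects one boundary to two others. This gives sharp monogamy inequalities for two-sided correlators.

\subsection{Scope}

We treat the Majorana model, with $N\to\infty$ at fixed $\lambda=2p^2/N$. ``Wormhole'' means a chord geometry of finite length; a smooth geometry requires the further limit $\lambda\to0$. The state is unrestricted. The observables have fixed degree, or fixed time separations, and use random probes that are independent of the state, as in \cite{BBRW}. Probes adapted to the state can see more \cite{RX}.

\section{The model, probes and the chord algebra}\label{sec:model}

\subsection{Two decoupled copies and their probes}

Take $N$ even and $2N$ Majorana fermions with $\{\chi^s_i,\chi^t_j\}=2\delta_{st}\delta_{ij}$, where $s,t\in\{L,R\}$. They act on a space $V=V_L\otimes V_R$ of dimension $2^N$, and even operators of copy $s$ act on $V_s$ only. We take all string lengths to be multiples of four. Then $\Psi^s_I=\prod_{i\in I}\chi^s_i$, in increasing order, is a Hermitian unitary, and
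\begin{equation}
\Psi^s_I\Psi^s_{I'}=(-1)^{|I\cap I'|}\Psi^s_{I'}\Psi^s_I,\qquad [\Psi^L_I,\Psi^R_{I'}]=0 .
\end{equation}
For flavors $\alpha=0,1,2,\dots$ define
\begin{equation}
X_{s\alpha}=\binom N{p_\alpha}^{-1/2}\sum_{|I|=p_\alpha}J_{\alpha I}\Psi^s_I ,
\end{equation}
with independent standard Gaussians $J_{\alpha I}$. Flavor $0$ is the Hamiltonian $H_s$, with $p_0=p$. The others are probes $M_{s\alpha}$. Each length in use, including $p$, is shared by infinitely many probes. The double scaling limit is
\begin{equation}
2p^2/N\to\lambda\in(0,\infty),\qquad p_\alpha/p\to\Delta_\alpha\in(0,\infty),\qquad q\equiv e^{-\lambda}.
\end{equation}
The average $q_{\alpha\beta}$ of $(-1)^{|I\cap I'|}$ over strings of lengths $p_\alpha$ and $p_\beta$ tends to $q^{\Delta_\alpha\Delta_\beta}$.

A \emph{simple observable} $W$ is a fixed polynomial in the $X_{s\alpha}$. We write $\overline W$ for its average over the probe couplings only. Thus $\overline W$ is a matrix on $V$ that depends on the realization of the Hamiltonian. Products of such matrices are again of this form, since the probes in different factors can be given different flavors. The \emph{simple correlators} of a state $\rho$ are the numbers $\Tr\rho\overline W$.

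We will use the following bound \cite[Lemma 2.1]{He}, valid for any density matrix:
\begin{equation}\label{anti}
\binom N{p_\alpha}^{-1}\sum_{|I|=p_\alpha}(\Tr\rho\,\Psi^s_I)^2\le\frac1{N-p_\alpha+1}.
\end{equation}
It holds because the $N-p_\alpha+1$ strings that share $p_\alpha-1$ given indices anticommute, so their squared expectation values sum to at most one.

\subsection{Size and single shots}

Let $z_i=i\chi^L_i\chi^R_i$. These are commuting involutions, and $\Psi^L_I\Psi^R_I=\prod_{i\in I}z_i$. Following \cite{QS,Lin}, we measure length by operator size:
\begin{equation}
S=\sum_i\frac{1-z_i}2,\qquad n=\frac{\min(S,N-S)}p,\qquad y=q^{\,n}.
\end{equation}
The minimum appears because even probes do not distinguish $z_i$ from $-z_i$. Appendix \ref{app:size} shows that
\begin{equation}\label{Y}
Y_\alpha\equiv\binom N{p_\alpha}^{-1}\sum_{|I|=p_\alpha}\Psi^L_I\Psi^R_I\qquad\text{obeys}\qquad \|Y_\alpha-y^{\Delta_\alpha}\|\to0 .
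\end{equation}
For a probe, $Y_\alpha=\overline{M_{L\alpha}M_{R\alpha}}$. The single shots of \cite{BBRW} are
\begin{equation}
G(A)=2^{-N}\prod_i(1+Az_i),\qquad G_\Delta\equiv G(1-\lambda\Delta/p),\qquad G_\infty\equiv G(0).
\end{equation}
In $G_\Delta$ the size $S$ is binomially distributed, and $y$ concentrates at $q^\Delta$.

\subsection{The chord algebra}

The chord algebra of \cite{LS} has generators $a_L,a_R,y$ and relations
\begin{equation}\label{alg}
a_sa_s^\dagger-q\,a_s^\dagger a_s=1,\qquad [a_L,a_R]=0,\qquad [a_L,a_R^\dagger]=y,\qquad y\,a_s^\dagger=q\,a_s^\dagger\, y .
\end{equation}
Let $\cC$ be the universal unital $C^*$-algebra with these relations and the bounds $0\le y\le1$, $\|a_s\|^2\le1/(1-q)$. The chord Hamiltonians $h_s=a_s+a_s^\dagger$ commute, and their norms are at most $E_0=2/\sqrt{1-q}$.

The one-particle space $\cH_\Delta$ is generated from a unit vector with
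\begin{equation}\label{primary}
a_s\Omega_\Delta=0,\qquad y\,\Omega_\Delta=q^\Delta\Omega_\Delta .
\end{equation}
Its inner product is fixed by normal ordering. The vectors $f(h_L,h_R)\Omega_\Delta$ are dense in it, because $h_L^ih_R^j\Omega_\Delta$ equals $a_L^{\dagger i}a_R^{\dagger j}\Omega_\Delta$ plus terms with fewer chords. At $\Delta=\infty$ the two oscillators decouple. The distribution of $(h_L,h_R)$ in $\Omega_\infty$ is then the product of two $q$-Gaussian densities of states \cite{BNS}, and its support is the whole square $[-E_0,E_0]^2$.

\section{Microscopics of general density matrices}\label{sec:micro}

\subsection{The classification}

In section \ref{sec:symbol} we attach to each simple observable $W$ an element $\widehat W\in\cC$, by closing all probe chords. At $y=0$ it reduces to a polynomial $P_W(h_L,h_R)$. For example,
\begin{equation}
H_s\mapsto h_s,\qquad M_{L\alpha}M_{R\alpha}\mapsto y^{\Delta_\alpha},\qquad M_{L\alpha}H_L^2M_{L\alpha}\mapsto1+q^{2\Delta_\alpha}(h_L^2-1).
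\end{equation}

\begin{theorem}\label{main}
The following hold with probability one over the couplings of the Hamiltonian.
\begin{enumerate}
\item[(a)] Let $\rho_N$ be any sequence of density matrices on $V$, which may depend on these couplings. There is a subsequence along which, for every simple observable $W$,
\begin{equation}\label{class}
\Tr\rho_N\overline W\;\to\;\int_{[0,\infty)}\mu(d\Delta)\,\Tr_{\cH_\Delta}\!\big[\varrho_\Delta\widehat W\big]+\int_{[-E_0,E_0]^2}\nu(dE_L,dE_R)\,P_W(E_L,E_R).
\end{equation}
Here $\mu$ and $\nu$ are positive measures whose masses sum to one, and $\varrho_\Delta$ is a density matrix on $\cH_\Delta$.
\item[(b)] Every functional of the form on the right of \eqref{class} is the limit of a sequence of finite mixtures of dressed single shots.
\item[(c)] For Hermitian $W$, the largest eigenvalue of $\overline W$ converges to $\sup_{0\le\Delta\le\infty}\max\operatorname{spec}(\widehat W|_{\cH_\Delta})$.
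\end{enumerate}
\end{theorem}

The rest of this section is the proof.

\subsection{The couplings as oscillators}\label{sec:osc}

Let $\cG$ be the space of polynomials in the couplings with values in $\mathrm{End}(V)$, with inner product $\E\Tr F^\dagger F'$. Matrices act on it by left multiplication. Multiplication by $J_{\alpha I}$ is $b_{\alpha I}+b^\dagger_{\alpha I}$, where $b_{\alpha I}=\partial/\partial J_{\alpha I}$ are canonical bosons. Hence
\begin{equation}
X_{s\alpha}=\ba_{s\alpha}+\ba^\dagger_{s\alpha},\qquad \ba_{s\alpha}=\binom N{p_\alpha}^{-1/2}\sum_Ib_{\alpha I}\Psi^s_I .
\end{equation}
These are the oscillators of \cite{BKM}. Averaging over the probes is the same as projecting on their boson vacuum. Two relations are exact:
\begin{equation}\label{exact}
[\ba_{L\alpha},\ba_{R\beta}]=0,\qquad[\ba_{L\alpha},\ba^\dagger_{R\beta}]=\delta_{\alpha\beta}Y_\alpha .
\end{equation}
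The same-side $q$-commutator is not exact. It was argued in \cite{Li} to hold inside vacuum expectation values. To detect one state out of $2^N$ we need moments of order $N$, so we need this relation on states with of order $N$ bosons.

\paragraph{The relevant subspaces.} The couplings of flavor $\alpha$ form a $p_\alpha$-form of $SO(N)$. Let $\ell^\alpha_{ij}$ be the generators that rotate them, and let $\mathsf C_\alpha=\sum_{i<j}\ell^{\alpha\dagger}_{ij}\ell^\alpha_{ij}$ be the Casimir. It equals $p_\alpha(N-p_\alpha)$ on one boson. For $K=1,2,\dots$, let $\cG_K$ be the spectral subspace in which every flavor has at most $KN$ bosons and $\sqrt{\mathsf C_\alpha}\le KN$. These subspaces have two properties.

First, constant matrices preserve $\cG_K$, while $b$ and $b^\dagger$ map it into $\cG_{K+1}$. Indeed, acting with $b$ or $b^\dagger$ tensors the representation with a $p_\alpha$-form. By the triangle inequality this raises $\sqrt{\mathsf C_\alpha}$ by at most $\sqrt{p_\alpha(N-p_\alpha)}\le N$.

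Second, if $\overline W$ has degree $d$ in the Hamiltonian couplings, then
\begin{equation}\label{powers}
\overline W^{\,j}\in\cG_K\qquad\text{whenever } dj\le KN\text{ and }K\ge2 .
\end{equation}
To see this, note that $F=\overline W^{\,j}$ is invariant under rotating couplings and fermions together. That is, $\ell^0_{ij}F=-[\frac12\sum_s\chi^s_i\chi^s_j,F]$, which gives $\|\ell^0_{ij}F\|\le2\|F\|$. The Casimir preserves the space of such invariants, and is therefore at most $2N^2$ on it.

\begin{proposition}\label{prop}
For any two flavors there is a constant $C$ such that, for all large $N$ and all $K$,
\begin{align}
\big\|\big(\ba_{s\alpha}\ba^\dagger_{s\beta}-q_{\alpha\beta}\,\ba^\dagger_{s\beta}\ba_{s\alpha}-\delta_{\alpha\beta}\big)\big|_{\cG_K}\big\|&\le CKN^{-1/8},\label{qccr}\\
\big\|\ba_{s\alpha}|_{\cG_K}\big\|^2&\le\frac1{1-q_{\alpha\alpha}}+CKN^{-1/8}.\label{abound}
\end{align}
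\end{proposition}

The proof is in appendix \ref{app:q}. We write $\simeq$ for equality up to an operator whose norm on each fixed $\cG_K$ tends to zero. By \eqref{qccr} and \eqref{abound}, all the oscillators are bounded on each $\cG_K$, uniformly in $N$. So $\simeq$ is preserved by products and adjoints.

The last relation in \eqref{alg} now follows. Take an auxiliary flavor $\alpha'$, of the same length as $\alpha$, in its vacuum. There $Y_\alpha=\ba_{L\alpha'}\ba^\dagger_{R\alpha'}$ by \eqref{exact}, and so
\begin{equation}\label{shift}
Y_\alpha\,\ba^\dagger_{L\beta}=\ba_{L\alpha'}\ba^\dagger_{L\beta}\ba^\dagger_{R\alpha'}\simeq q^{\Delta_\alpha\Delta_\beta}\,\ba^\dagger_{L\beta}\,Y_\alpha .
\end{equation}
The same holds with $L$ and $R$ exchanged.

\paragraph{Limit states.} Fix $K$ and take unit vectors $v_N\in\cG_K$. Along a subsequence, the expectation values of all words in $\ba_{s0}$, $\ba^\dagger_{s0}$ and $y$ converge. In the GNS representation of the limit, the relations \eqref{alg} hold by \eqref{Y}, \eqref{exact}, \eqref{qccr} and \eqref{shift}. The norm bound holds by \eqref{abound}. Thus \emph{every such limit is a state on $\cC$}.

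In particular, the constant polynomial $G_\Delta^{1/2}$ is annihilated by all the $\ba_{s\alpha}$, and $\|(y-q^\Delta)G_\Delta^{1/2}\|\to0$. Its limit is $\Omega_\Delta$. This realizes each $\cH_\Delta$ microscopically.

\subsection{Closing the probe chords}\label{sec:symbol}

Write a monomial as $W=W_LW_R$ and expand it in oscillators. Normal order $W_L$ and $W_R$ separately, and then their product, using \eqref{exact}, \eqref{qccr} and \eqref{shift}. Each resulting term consists of creators, then factors $Y_\alpha$, then annihilators. Terms that still contain a probe oscillator vanish between probe vacua. In the others, replace $\ba_{s0}$ by $a_s$ and $Y_\alpha$ by $y^{\Delta_\alpha}$. This defines $\widehat W\in\cC$, and on the probe vacuum
\begin{equation}\label{symbol}
\overline W\simeq\widehat W(\ba_{L0},\ba_{R0},y).
\end{equation}
We extend the definition linearly, and replace $\widehat W$ by $\frac12\big(\widehat W+(\widehat{W^\dagger})^\dagger\big)$ so that it respects adjoints. Since $\cH_\Delta$ is realized microscopically, the map $\overline W\mapsto\widehat W|_{\cH_\Delta}$ also respects products. Moreover,
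\begin{equation}\label{mean}
\E\Tr\big[fG_\Delta f^\dagger\,\overline W\big]\to\big\langle f(h_L,h_R)\Omega_\Delta,\;\widehat W f(h_L,h_R)\Omega_\Delta\big\rangle ,
\end{equation}
which is the chord prescription of \cite{BBRW}.

\paragraph{One-sided observables are functions of the energy.} Suppose $W$ involves only the left copy. Then $\widehat W$ is a normal ordered polynomial in $a_L$ and $a_L^\dagger$, so $\widehat W\Omega_0=P(h_L)\Omega_0$ for some polynomial $P$. We have $h_L\Omega_0=h_R\Omega_0$, because $H_LG_0=H_RG_0$. Also $\widehat W$ commutes with $h_R$ on $\cH_0$, because $\overline W$ commutes with $H_R$. Therefore
\begin{equation}
\widehat W\,h_L^m\Omega_0=h_R^m\,\widehat W\Omega_0=P(h_L)\,h_L^m\Omega_0\qquad\text{for all }m .
\end{equation}
These vectors span the Fock space of $a_L$. The monomials $a_L^{\dagger i}a_L^j$ are linearly independent there: given a vanishing combination, apply it to $a_L^{\dagger j}\Omega_0$ for the smallest $j$ that occurs. Hence $\widehat W=P(h_L)$ in $\cC$.

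For $W=W_LW_R$, every contraction between the two sides carries a positive power of $y$. In any representation with $y=0$ we thus have
\begin{equation}\label{PW}
\widehat W=\widehat W_L\widehat W_R=P_W(h_L,h_R),
\end{equation}
with a polynomial $P_W$ that does not depend on the representation. It is determined by the action on $\cH_\infty$.

\subsection{From oscillators to a single realization}

We now turn approximate relations into a norm bound, a strategy familiar from the theory of strong convergence (see for example \cite{Shl}). Let $W$ be Hermitian. For each $K$, the norm of $\overline W$ on the probe vacuum of $\cG_K$ is at most $\|\widehat W\|+o(1)$. Otherwise a sequence of violating vectors would, by \eqref{symbol}, have a limit state $\varphi$ on $\cC$ with $\varphi(\widehat W^2)>\|\widehat W\|^2$.

Fix $\epsilon>0$ and an integer $m$, and put $r=mN$. By \eqref{powers}, the polynomials $1,\overline W,\dots,\overline W^{\,r}$ lie in one $\cG_K$, with $K$ independent of $N$. For large $N$ this gives
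\begin{equation}
\E\Tr\overline W^{\,2r}\le2^N\big(\|\widehat W\|+\epsilon\big)^{2r}.
\end{equation}
By Markov's inequality, the matrix norm $\|\overline W\|$ exceeds $2^{1/m}(\|\widehat W\|+\epsilon)$ with probability at most $2^{-N}$. Apply Borel--Cantelli, and then let $m\to\infty$ and $\epsilon\to0$. With probability one,
\begin{equation}\label{norm}
\limsup_N\|\overline W\|\le\|\widehat W\| .
\end{equation}
This holds for all Hermitian $W$ at once, first for rational coefficients and then by continuity.

Now let $\rho_N$ be arbitrary. By \eqref{norm} we can pass to a subsequence along which $\omega(W)=\lim\Tr\rho_N\overline W$ exists for all $W$. Applying \eqref{norm} to $W$ plus a large constant gives
\begin{equation}
\omega(W)\le\max_\varphi\varphi(\widehat W)\qquad\text{for all Hermitian }W,
\end{equation}
where $\varphi$ runs over states on $\cC$. The functionals $W\mapsto\varphi(\widehat W)$ form a convex set that is compact under pointwise convergence. By Hahn--Banach separation $\omega$ belongs to this set. So $\omega(W)=\varphi(\widehat W)$ for a single state $\varphi$.

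\subsection{States of the chord algebra}\label{sec:reps}

It remains to decompose the GNS representation of $\varphi$. We use the standard lowest weight argument; the irreducible representations that appear are those of \cite{LS}.

By the last relation in \eqref{alg} and its adjoint, $\ker y$ is invariant under $\cC$. On it, \eqref{PW} and the joint spectral measure of $(h_L,h_R)$ give the second term of \eqref{class}.

On the orthogonal complement, let $\mathcal M=\ker a_L\cap\ker a_R$. This space is preserved by $y$. The closed span of the vectors $a_L^{\dagger i}a_R^{\dagger j}u$, with $u\in\mathcal M$, is invariant under $\cC$, and hence so is its complement in $(\ker y)^\perp$. Suppose that complement is nonzero, and let $y_*>0$ be the norm of $y$ on it. Choose $v\ne0$ there with spectral support in $qy_*<y\le y_*$. Since $a_s$ multiplies $y$ by $q^{-1}$, the vector $a_sv$ has spectral support in $y>y_*$, and so it vanishes. Then $v\in\mathcal M$, a contradiction. The descendants of $\mathcal M$ therefore span $(\ker y)^\perp$.

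For $u,u'\in\mathcal M$, normal ordering gives
\begin{equation}
\langle a_L^{\dagger i}a_R^{\dagger j}u,\;a_L^{\dagger i'}a_R^{\dagger j'}u'\rangle=\langle u,\;g_{ij,i'j'}(y)\,u'\rangle ,
\end{equation}
where $g(q^\Delta)$ is the Gram matrix of $\cH_\Delta$. Diagonalize $y=q^\Delta$ on $\mathcal M=\int^\oplus\mathcal M_\Delta$. Sending $a_L^{\dagger i}a_R^{\dagger j}u$ to $a_L^{\dagger i}a_R^{\dagger j}\Omega_\Delta\otimes u(\Delta)$ then defines a unitary map
\begin{equation}\label{direct}
(\ker y)^\perp\;\cong\;\int^\oplus_{[0,\infty)}\cH_\Delta\otimes\mathcal M_\Delta ,
\end{equation}
with $\cC$ acting on the first factor. Tracing the GNS vector over $\mathcal M_\Delta$ gives the first term of \eqref{class}. This proves (a).

\subsection{Realization by dressed single shots}

We first show that \eqref{mean} holds almost surely without the average. Absorb $f$ into $W$. The variance of $\Tr G_\Delta\overline W$ is a finite sum of Wick contractions, each with at least one chord joining the two traces. Fix the index sets of all the other chords. What remains is the average over $I$ of $\Tr[B\Psi^s_I]\Tr[B'\Psi^t_I]$, where $B$ and $B'$ have trace norm at most one. Each of them is a combination of four density matrices with bounded coefficients, so \eqref{anti} makes the variance $O(1/N)$. For a Gaussian polynomial of fixed degree, hypercontractivity then bounds the fourth central moment by $O(1/N^2)$, and Borel--Cantelli applies.

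Dressed single shots therefore realize a countable dense set of vector states in the spaces $\cH_\Delta$, with $\Delta$ rational or infinite. The right side of \eqref{mean} is continuous in $\Delta$. So on any finite list of observables, finite mixtures approximate the first term of \eqref{class}. At $\Delta=\infty$ we obtain $|f|^2$ times a measure of full support on the square, and these approximate any $\nu$. A diagonal sequence proves (b).

For (c), the upper bound is (a) applied to a top eigenvector of $\overline W$, and the lower bound is (b). \qed

\section{Correlators in two-sided and many-sided systems}\label{sec:cor}

From now on we work on the event of probability one in theorem \ref{main}, with sequences of states whose simple correlators converge. By \eqref{norm} the Hamiltonians are uniformly bounded. Time evolution by a fixed amount is thus a uniform limit of polynomials, and may be included in $W$.

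\subsection{When there is a wormhole}

Let $w=\mu([0,\infty))$ be the weight of the connected part. With $U=e^{-i(h_Lt_L+h_Rt_R)}$, equation \eqref{class} gives the most general two-sided two-point function:
\begin{equation}\label{two}
C_\alpha(t_L,t_R)\equiv\lim\Tr\rho_N\,\overline{M_{L\alpha}(t_L)M_{R\alpha}(t_R)}=\int\mu(d\Delta)\,\Tr_{\cH_\Delta}\!\big[\varrho_\Delta\,U^\dagger y^{\Delta_\alpha}U\big].
\end{equation}
It is an average of $e^{-\Delta_\alpha\ell}$ over a distribution of lengths $\ell=-\log y$, and this distribution is the same for all probes.

\begin{corollary}\label{crit}
The following are equivalent.
\begin{enumerate}
\item[(i)] The state contains a wormhole, $w>0$.
\item[(ii)] $C_\alpha(t_L,t_R)\neq0$ for one probe and one pair of times.
\item[(iii)] $C_\alpha(t_L,t_R)>0$ for every probe and every pair of times.
\item[(iv)] No sequence of separable states has the same limiting simple correlators.
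\end{enumerate}
\end{corollary}

\begin{proof}
For $\Delta<\infty$ the operator $y$ is positive with no kernel on $\cH_\Delta$. So \eqref{two} makes (i), (ii) and (iii) equivalent. In a product state, \eqref{anti} and Cauchy--Schwarz give $|\langle Y_\alpha\rangle|\le1/(N-p_\alpha+1)$. By convexity the same holds for separable states, so (iii) implies (iv). If $w=0$, the construction in (b) uses only mixtures of the states $|f(H_L,H_R)|^2$. These are diagonal in a product basis of energy eigenstates, and hence separable. So (iv) implies (i).
\end{proof}

The number $C_\alpha(0,0)$ is the mean diagonal entry, on strings of length $p_\alpha$, of the operator conversion matrix of \cite{BBRW}. By the corollary, this one number decides whether a wormhole is present.

\subsection{Networks, eigenstates and coupled copies}

\paragraph{Networks of shots.} The multi shot density matrices proposed in \cite{BBRW} are particular choices of $\rho_N$, so they obey \eqref{class}. Simple observables see the whole interior of the network as one particle with a distribution of dimensions. Everything else about the interior is stored in the multiplicity spaces $\mathcal M_\Delta$. A transition matrix of bounded trace norm is a bounded linear combination of four density matrices, so it gives a linear combination of the functionals \eqref{class}.

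\paragraph{Individual eigenstates.} For a one-sided $W$ we found $\widehat W=P_W(h)$. Applying \eqref{norm} to the Hermitian and anti-Hermitian parts of $W-P_W(H)$ gives
\begin{equation}
\|\overline W-P_W(H)\|\to0 .
\end{equation}
Every energy eigenstate, including the ground state, therefore has the microcanonical probe correlators predicted by the chord rules.

\paragraph{Coupled copies.} By (c), the ground state energy of $H_L+H_R-gY_\alpha$, at fixed $g$, converges to the infimum over $\Delta$ of the ground state energy of $h_L+h_R-g\,y^{\Delta_\alpha}$ on $\cH_\Delta$. No microscopic state lies below the chord answer by a finite amount.

\subsection{Any number of boundaries}

Take a fixed number $k$ of copies with the same couplings. Each pair $s\ne t$ has its own operator $y_{st}$ and its own single shots $G^{st}_\Delta$. A \emph{matching} $\mathfrak m$ is a set of disjoint pairs, possibly empty.

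\begin{theorem}\label{multi}
With probability one, every limit of simple correlators on $k$ copies is a convex combination $\sum_{\mathfrak m}w_{\mathfrak m}\,\omega_{\mathfrak m}$ over matchings. In $\omega_{\mathfrak m}$, probe chords join two different copies only if they form a pair of $\mathfrak m$. Each $\omega_{\mathfrak m}$ is a limit of finite mixtures of states proportional to
\begin{equation}
f(H_1,\dots,H_k)\prod_{st\in\mathfrak m}G^{st}_{\Delta_{st}}\;f(H_1,\dots,H_k)^\dagger .
\end{equation}
\end{theorem}

\begin{proof}
Proposition \ref{prop} involves one copy at a time, and \eqref{exact} and \eqref{shift} hold for each pair. The only changes in the derivation of \eqref{norm} are that \eqref{powers} needs $K\ge k$ and that $\dim V=2^{kN/2}$. The operator $y_{st}$ commutes with the oscillators of all other copies, and with $y_{s't'}$ for disjoint pairs. For overlapping pairs, appendix \ref{app:size} shows that
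\begin{equation}\label{mono}
\|y_{st}\,y_{sr}\|\le Ce^{-c\sqrt N}\qquad(t\ne r),
\end{equation}
with $c>0$. So every limit comes from a state on the algebra with the relations \eqref{alg} for each pair, these commutation properties, and $y_{st}y_{sr}=0$.

In its GNS representation, the support projections of the $y_{st}$ commute with all the generators, and those of overlapping pairs are orthogonal. The representation therefore splits into sectors labelled by matchings.

In sector $\mathfrak m$, an unmatched copy $r$ enters $\widehat W$ only through a polynomial in $h_r$, as in \eqref{PW}. Repeat section \ref{sec:reps} for the matched copies, with $y=\prod_{st\in\mathfrak m}y_{st}$. The matched $y_{st}$ and the unmatched $h_r$ commute and preserve $\mathcal M$. Diagonalizing them gives a direct integral of the spaces $\bigotimes_{st\in\mathfrak m}\cH_{\Delta_{st}}$, at fixed energies of the unmatched copies. The approximation by dressed shots is as before.
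\end{proof}

Let $C_{st}$ be a two-sided two-point function between copies $s$ and $t$. The probe and the times may be chosen separately for each pair. The theorem gives $0\le C_{st}\le\sum_{\mathfrak m\ni st}w_{\mathfrak m}$. Hence, in every state,
\begin{equation}\label{poly}
\sum_{t\ne s}C_{st}\le1\quad\text{for each }s,\qquad\quad\sum_{\{s,t\}\subset T}C_{st}\le\frac{|T|-1}2\quad\text{for each set $T$ of odd size}.
\end{equation}
For three boundaries this reads $C_{12}+C_{13}+C_{23}\le1$.

These bounds cannot be improved. Together with $C_{st}\ge0$, they define exactly the convex hull of the indicator vectors of matchings \cite{Edm}. At zero times each indicator vector is attained by a product of infinite temperature TFDs, with the unmatched copies maximally mixed.

\section{Summary and Outlook}

We have determined the simple correlators of all states of any fixed number of double-scaled SYK copies. The single shots of \cite{BBRW}, once dressed and mixed, exhaust them. A wormhole is present exactly when the simple correlators certify entanglement, and wormholes join boundaries only in pairs.

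Several questions remain open.
\begin{itemize}
\item Our proof uses the $SO(N)$ symmetry of the Majorana ensemble. The random spin model of \cite{BBRW} would need a substitute for \eqref{casimir}.
\item We have not treated probes that are correlated with the state. This would require classifying representations of the many-flavor chord algebra at $y=0$.
\item The exponent in proposition \ref{prop} is probably not optimal, and our compactness argument gives no rate in theorem \ref{main}. A rate would allow the time separations to grow with $N$.
\item The estimate \eqref{mono} restricts two-sided correlators because the probes are long. At fixed $p$ our argument does not apply, and states that connect several boundaries at once may exist.
\end{itemize}

\appendix

\section{The $q$-commutator on states with many bosons}\label{app:q}

We prove proposition \ref{prop}. Fix a copy and drop its label. Constants $C$ depend on $\lambda$ and the flavors, but not on $K$ or $N$. For each flavor and each real function $g$ on its index sets, define
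\begin{equation}
c_{\alpha I}=b_{\alpha I}\Psi_I,\qquad c_\alpha(g)=\binom N{p_\alpha}^{-1/2}\sum_Ig(I)\,c_{\alpha I},\qquad \ba_\alpha=c_\alpha(1).
\end{equation}
These obey the exact relation \cite{BKM}
\begin{equation}\label{twist}
c_{\alpha I}\,c^\dagger_{\beta I'}=\delta_{\alpha\beta}\delta_{II'}+(-1)^{|I\cap I'|}\,c^\dagger_{\beta I'}\,c_{\alpha I}.
\end{equation}

\subsection{Harmonic decomposition of the error}

Give the $p_\alpha$-subsets the uniform probability measure, and let $x_i(I)$ be the indicator of $i\in I$. We use standard facts about the Johnson scheme. The functions of $I$ split into inequivalent irreducible $S_N$ representations $E_0,\dots,E_{p_\alpha}$. The sum $E_0\oplus\dots\oplus E_m$ consists of the polynomials of degree at most $m$ in the $x_i$. The space $E_j$ contains $g_j=\prod_{l\le j}(x_{2l-1}-x_{2l})$. Define
\begin{equation}
\sN^\alpha_j=\sum_gc_\alpha(g)^\dagger c_\alpha(g),
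\end{equation}
summed over an orthonormal basis of $E_j$. These operators are positive, and their sum over $j$ is the boson number of flavor $\alpha$.

The kernel $(-1)^{|I\cap I'|}$ is $S_N$ invariant, so it maps $E_j$ to $E_j$ as a multiple of an isometry. Average it against $g_j(I')$, with $|I'|=p_\beta$. Each of the $j$ pairs gives a factor $-2(x_{2l-1}-x_{2l})$. The remaining indices give a sum of $\binom{N-2j}{p_\beta-j}$ signs. The result is $g_j(I)$ times a number of modulus at most
\[
2^j\binom{N-2j}{p_\beta-j}\Big/\binom N{p_\beta}\le(2p_\beta/N)^j .
\]
Composing with the adjoint, the singular value on $E_j$ is at most $\kappa^j$, where $\kappa=2\sqrt{p_\alpha p_\beta}/N=O(N^{-1/2})$. The $j=0$ part of the kernel is $q_{\alpha\beta}$. By \eqref{twist}, the operator $\mathcal E$ in \eqref{qccr} therefore obeys
\begin{equation}\label{err}
|\langle u,\mathcal Ev\rangle|\le\sum_{j\ge1}\kappa^j\,\langle u,\sN^\beta_ju\rangle^{1/2}\,\langle v,\sN^\alpha_jv\rangle^{1/2}.
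\end{equation}
It remains to bound the $\sN_j$ for one flavor. We drop its label, write $p$ for its length, and set $\lambda'=\lim2p^2/N>0$.

\subsection{A bound from symmetry}

This step adapts an observation of He \cite{He}. For $|T|=p-1$ and $i,j\notin T$, extend $b$ antisymmetrically in its indices, so that $c_{T\cup i}=b_{iT}\chi_i\Psi_T$. Then $c^\dagger_{T\cup i}c_{T\cup j}=b^\dagger_{iT}b_{jT}\chi_i\chi_j$. The rotation generators are $\ell_{ij}=\sum_T(b^\dagger_{iT}b_{jT}-b^\dagger_{jT}b_{iT})$, so
\begin{equation}
\sum_{|I\cap I'|=p-1}c_I^\dagger c_{I'}=\sum_{i<j}\ell_{ij}\,\chi_i\chi_j .
\end{equation}
The adjacency matrix on the left has eigenvalue $(p-j)(N-p-j)-j$ on $E_j$. Add $p$ times the boson number to both sides, and apply Cauchy--Schwarz on the right. For unit vectors in $\cG_K$ we get
\begin{equation}\label{casimir}
\sum_j(p-j)(N-p-j+1)\langle\sN_j\rangle\le pKN+\binom N2^{1/2}\langle\mathsf C\rangle^{1/2}\le2KN^2 .
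\end{equation}
All coefficients on the left are nonnegative, so
\begin{equation}\label{apriori}
\langle\sN_0+\sN_1+\sN_2\rangle\le CK\sqrt N .
\end{equation}

Let $\beta_0(K)=\|\ba|_{\cG_K}\|^2$. Since $\ba$ maps $\cG_K$ into $\cG_{K+1}$, we have $\beta_0(K)\le\|\ba^\dagger|_{\cG_{K+1}}\|^2$. Thus
\begin{equation}\label{rec0}
\beta_0(K)\le1+q_{\alpha\alpha}\,\beta_0(K+1)+\|\mathcal E|_{\cG_{K+1}}\| .
\end{equation}
The last term is at most $CK$, by \eqref{err} and \eqref{apriori}. Also $q_{\alpha\alpha}$ tends to a number in $(0,1)$, and trivially $\beta_0(K)\le KN$. Iterating \eqref{rec0} gives $\beta_0(K)\le CK$.

With \eqref{apriori}, the terms $j\ge2$ in \eqref{err} sum to $O(KN^{-1/2})$, but the $j=1$ term is only bounded by $O(K)$. That term is negative when $\alpha=\beta$, so it can be dropped in an upper bound on the spectral edge. Here we must show that it vanishes, which requires improving \eqref{apriori} for $\sN_1$.

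\subsection{The first harmonic}

\paragraph{A product basis.} Put $\xi=p/N$ and
\begin{equation}
f_i=\frac{x_i-\xi}{\sqrt{\xi(1-\xi)}},\qquad f_i^2=1+\gamma f_i,\qquad\gamma=\frac{1-2\xi}{\sqrt{\xi(1-\xi)}} .
\end{equation}
For a set $U$ of sites let $f_U=\prod_{i\in U}f_i$ and $D_U=c(f_U)$. Let $\beta_m(K)$ be the supremum of $\sum_{|U|=m}\|D_Uv\|^2$ over unit vectors $v\in\cG_K$. The $f_i$ span $E_1$, and $\sum_iD_i^\dagger D_i=\frac N{N-1}\sN_1$.

The $f_U$ are orthonormal in the product measure that occupies each site with probability $\xi$. In that measure the event $|I|=p$ has probability at least $1/(C\sqrt p)$. Project the vector-valued function $I\mapsto c_Iv$ on $E_0\oplus\dots\oplus E_m$, extend it by zero to other lengths, and apply Bessel's inequality. This gives
\[
\sum_{|U|=m}D_U^\dagger D_U\le C\sqrt p\,(\sN_0+\dots+\sN_m).
\]
So far, then, we know that
\begin{equation}\label{betas}
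\beta_0\le CK,\qquad\beta_1\le CKN^{1/2},\qquad\beta_2\le CKN^{3/4},\qquad\beta_m\le CKN^{5/4}\ \text{ for all }m .
\end{equation}

\paragraph{The sign in this basis.} Let $t=-2\xi(1+O(\xi))$ be the small root of $2t^2+\gamma^2t+2=0$. The factor $1+tf_i(I)f_i(I')$ takes the values
\[
e_0=1+\frac{t\xi}{1-\xi},\qquad e_1=1-t,\qquad e_2=1+\frac{t(1-\xi)}\xi
\]
when $i$ lies in neither, one or both of the sets. The equation for $t$ says that $e_0e_2=-e_1^2$. Multiplying over sites, we find for $|I|=|I'|=p$ that
\begin{equation}\label{kernel}
(-1)^{|I\cap I'|}=\zeta\sum_Ut^{|U|}f_U(I)f_U(I'),\qquad\zeta=e_1^{-2p}\,e_0^{-(N-2p)}\to e^{-\lambda'} .
\end{equation}
We will use $|t|=O(N^{-1/2})$, $\gamma^2=O(N^{1/2})$, $t\gamma^2\le-2$ and $t^2N\to2\lambda'$.

\paragraph{A recursion for $\beta_1$.} By taking adjoints, $\beta_1(K)$ is at most the supremum of $\|\sum_iD_i^\dagger v_i\|^2$ over $v_i\in\cG_{K+1}$ with $\sum_i\|v_i\|^2=1$. The Gram matrix of the $f_i$ has norm $N/(N-1)\le2$. So \eqref{twist} and \eqref{kernel} give
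\begin{equation}\label{expand}
\Big\|\sum_iD_i^\dagger v_i\Big\|^2\le2+\zeta\sum_{m\ge0}T_m,\qquad T_m=t^m\sum_{|U|=m}\sum_{i,j}\langle Z_{ijU},Z_{jiU}\rangle,\qquad Z_{ijU}=c(f_jf_U)\,v_i .
\end{equation}
Split $Z=Z^++Z^0+Z^-$, where
\begin{equation}
Z^+_{ijU}=1_{j\notin U}\,D_{U\cup j}v_i,\qquad Z^0_{ijU}=1_{j\in U}\,\gamma D_Uv_i,\qquad Z^-_{ijU}=1_{j\in U}\,D_{U\setminus j}v_i .
\end{equation}
Summed over $i$, $j$ and $|U|=m$, their squared norms are at most $(m+1)\beta_{m+1}$, $m\gamma^2\beta_m$ and $N\beta_{m-1}$ respectively, evaluated at $K+1$. By \eqref{betas} we obtain the following bounds, each up to a factor $CK$:
\begin{equation}\label{table}
\begin{array}{c|ccc}
&|t|^m\|Z^+\|^2&|t|^m\|Z^0\|^2&|t|^m\|Z^-\|^2\\\hline
m=1&N^{1/4}&N^{1/2}&N^{1/2}\\
m=2&N^{1/4}&N^{1/4}&N^{1/2}\\
m=3&N^{-1/4}&N^{1/4}&N^{1/4}
\end{array}
\end{equation}
For $m\ge4$ each entry is at most $CKm|t|^mN^{9/4}$, and these sum to $O(KN^{1/4})$.

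Exchanging $i$ and $j$ preserves norms. By Cauchy--Schwarz, all contributions with $m\ge1$ are therefore $O(KN^{3/8})$, except those that pair two entries of size $N^{1/2}$. We evaluate these and $T_0$ directly. Define
\begin{equation}
d=\sum_i\|D_iv_i\|^2,\qquad d'=\sum_{i\ne j}\|D_jv_i\|^2,\qquad d+d'\le\beta_1(K+1).
\end{equation}
\begin{itemize}
\item For $m=0$, we have $T_0=\sum_{i,j}\langle D_jv_i,D_iv_j\rangle\le d+d'$.
\item For $m=1$, the terms without $Z^+$ require $U=\{i\}=\{j\}$. Since $t<0$, they give
\[
t\sum_i\|(\ba+\gamma D_i)v_i\|^2\le t\gamma^2d+2|t|\gamma\sqrt{\beta_0\,d}\le-2d+CK .
\]
\item For $m=2$, the term pairing $Z^-$ with itself requires $i,j\in U$. The case $i=j$ gives $t^2d'\le CK$. The case $U=\{i,j\}$ gives
\[
t^2\sum_{i\ne j}\langle D_iv_i,D_jv_j\rangle\le t^2Nd .
\]
\end{itemize}
Altogether $\sum_mT_m\le d'+(t^2N-1)d+CKN^{3/8}$. Hence
\begin{equation}
\beta_1(K)\le\vartheta\,\beta_1(K+1)+CKN^{3/8},\qquad\vartheta=\zeta\max(1,t^2N-1)\to e^{-\lambda'}\max(1,2\lambda'-1).
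\end{equation}
The limit of $\vartheta$ is below one for every $\lambda'>0$, because $e^{-\lambda'}(2\lambda'-1)\le2e^{-3/2}$. By \eqref{betas}, $\beta_1$ grows at most linearly in $K$. We can therefore iterate, and find
\begin{equation}
\langle\sN_1\rangle\le\beta_1(K)\le CKN^{3/8}\qquad\text{on }\cG_K .
\end{equation}

\paragraph{Conclusion.} The operator $\mathcal E$ maps $\cG_K$ into $\cG_{K+2}$. So \eqref{err} bounds its norm by $CK(\kappa N^{3/8}+\kappa^2N^{1/2}+\kappa^3N)\le CKN^{-1/8}$, which is \eqref{qccr}. Inserting this in \eqref{rec0} and iterating gives \eqref{abound}. \qed

\section{Two estimates on the size operator}\label{app:size}

\paragraph{Proof of \eqref{Y}.} Work in a joint eigenspace of the $z_i$, and put $\sigma=\min(S,N-S)$. Since $p_\alpha$ is even, $Y_\alpha$ is the average of $(-1)^{|I\cap T|}$ over $I$, for a fixed set $T$ of size $\sigma$.

For $\sigma\le Rp$ with $R$ fixed, expand $(-1)^x=\sum_m(-2)^m\binom xm$. The average of $\binom{|I\cap T|}m$ is at most $(p_\alpha\sigma/N)^m/m!$, and differs from it by $o(1)$ at fixed $m$. Dominated convergence gives $Y_\alpha-e^{-2p_\alpha\sigma/N}\to0$, and hence $Y_\alpha-y^{\Delta_\alpha}\to0$, uniformly in this range.

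For larger $\sigma$, let $u_m$ be the average of $\prod_{i\in I}z_i$ over $|I|=m$. Multiplying by $\sum_iz_i$ gives
\[
(N-m)\,u_{m+1}=(N-2S)\,u_m-m\,u_{m-1}.
\]
If $\sigma\ge2p_\alpha$ and $m<p_\alpha$, this implies $|u_{m+1}|\le(1-\sigma/N)\max(|u_m|,|u_{m-1}|)$. So $|Y_\alpha|\le e^{-p_\alpha\sigma/2N}$. Both $Y_\alpha$ and $y^{\Delta_\alpha}$ are thus uniformly small for $\sigma>Rp$ when $R$ is large, which completes the proof.

\paragraph{Proof of \eqref{mono}.} Put $\theta=\lambda/2p$ and $g^{st}_\pm=\prod_ie^{-\theta(1\mp z_i^{st})}$. Then $y_{st}=\max(g^{st}_+,g^{st}_-)$, which is $g^{st}_++g^{st}_-$ times a commuting contraction. It is therefore enough to bound the four products $g^{st}_\pm g^{sr}_{\pm'}$.

Factors at different sites commute. At one site $z_i^{st}$ and $z_i^{sr}$ anticommute, so $\|z_i^{st}\pm z_i^{sr}\|=\sqrt2$. It follows that
\[
\|y_{st}\,y_{sr}\|\le4\Big[e^{-2\theta}\big(1+\sqrt2\,\theta+O(\theta^2)\big)\Big]^N\le Ce^{-(2-\sqrt2)N\theta}.
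\]
Here $N\theta^2=O(1)$, and $N\theta$ is of order $\sqrt N$.

\end{document}
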